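\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large \bf On the Effective Action and Mass Spectrum of
$N=1$ Supersymmetric Yang-Mills Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}
\begin{center}
{\bf Abstract}
\end{center}
We extend the Veneziano-Yankielowicz action to any number of lowest-spin
multiplets, keeping the anomalous Ward identities exact and the potential
free of singularities. The extended action realizes every finite set of
masses and decay constants which obeys one sum rule. We then derive
properties of the spectrum from the Ward identities alone, without an
effective action. The ratio of the glueball and gluinoball amplitudes of a
multiplet equals its mass, so by this measure the lighter multiplet is the
less gluonic one. When the gluino has a small mass, every isolated
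multiplet, of any spin, splits in a universal way. Its two states of equal
spin obey a parameter-free mass relation through second order in the
gluino mass, and its supertrace of squared masses vanishes through third
order. The symmetries do not fix the next order in either relation.

\newpage
\noindent {\bf Introduction}
\medskip

The vacua of $N=1$ supersymmetric Yang-Mills theory (SYM) are well
understood, but little is known analytically about its particles. These
are colorless composites, usually classified as glueballs ($gg$),
gluinoballs ($\tilde g\tilde g$) and gluon-gluino fermions ($g\tilde g$).
Holomorphy does not control their masses.

The traditional tool is an effective action which reproduces the
anomalies. The action of Veneziano and Yankielowicz (VY) \cite{VY}
describes one multiplet. Farrar, Gabadadze and Schwetz (FGS) \cite{FGS}
added a second one by means of a massive three-form superfield (see also
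\cite{CKL}), and concluded that the lighter of the two is mostly a
glueball multiplet. Merlatti and Sannino \cite{MS} proposed another
two-field action. It allows either ordering, and a comparison with
one-flavor QCD favors a light gluinoball \cite{FMS}. One would like to know
which predictions belong to SYM itself and which to a particular Lagrangian.

The same question arises when the gluino is massive, as it is in lattice
simulations \cite{Lat2,Lat3}. The splitting of the lowest-spin multiplets
was computed to first order in the gluino mass with the VY action
\cite{MV,EHS} and with the FGS action \cite{FGS2}. Shore and Veneziano
\cite{SV} obtained splittings and a vanishing supertrace for
pseudo-Goldstone multiplets by current algebra. A relation which holds for
all multiplets, and beyond first order, is known in two-dimensional
adjoint QCD \cite{BK,Sun}. To our knowledge none has been found in SYM,
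where the continuum limit of the splitting also remains a problem for the
lattice \cite{Lat3}.

In this paper we obtain such relations. A multiplet of superspin $j$ and
mass $M$ splits into two states of spin $j$, with masses $M_+\ge M_-$, and
states of spin $j\pm\frac12$, with masses $M_{j\pm1/2}$. Let $m$ be the
gluino mass, normalized as in eq.~(\ref{soft}) below. We show that for any
simple gauge group and any isolated multiplet
\begin{gather}
(2j+1)(M_+^2+M_-^2)-(2j+2)M_{j+1/2}^2-2j\,M_{j-1/2}^2=O(|m|^4),
\label{R1}\\
M_+M_-(M_+-M_-)=|m|\,M^2+O(|m|^3).
\label{R2}
\end{gather}

In section 1 we recall the Ward identities and the VY action. In section 2
we generalize that action to any number of multiplets and determine all the
spectra it can have. The FGS spectrum is a special case. Section 3 gives an
exact relation for the mixing. In section 4 we derive eqs.~(\ref{R1}) and
(\ref{R2}). In section 5 we check them against explicit Lagrangians and
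show that their accuracy is the best the symmetries allow.

\vspace{0.3in}
\noindent {\bf 1. The Ward identities and the VY effective action}
\medskip

We use the conventions of ref.~\cite{WB}, in which $\Box=M^2$ on a state of
mass $M$. The dual Coxeter number of the gauge group is $h$, so $h=N_c$ for
$SU(N_c)$. The chiral, scale and superconformal anomalies belong to one
chiral superfield \cite{FZ},
\begin{equation*}
S=-\frac{W^{a\alpha}W^a_\alpha}{32\pi^2}=A+\sqrt2\,\theta\Psi+\theta^2F,
\qquad A=\frac{\lambda^a\lambda^a}{32\pi^2}.
\end{equation*}
The operator $A$ interpolates gluinoballs. Up to equations of motion,
${\rm Re}\,F$ and ${\rm Im}\,F$ are proportional to $G^2_{\mu\nu}$ and
$G_{\mu\nu}\tilde G^{\mu\nu}$, the glueball operators of ref.~\cite{FGS}. We
choose one vacuum, define $\Lambda$ by $\langle A\rangle=\Lambda^3$, and make
$\Lambda$ positive by a chiral rotation.

The anomalous Ward identities are most easily stated with a chiral source
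$\phi$, the conformal compensator familiar from anomaly mediation
\cite{AMSB}. The holomorphic coupling is
$8\pi^2/g^2=-3h\ln\Lambda+{\rm const}$, so replacing $\Lambda$ by
$\Lambda\phi$ gives
\begin{equation}
{\cal L}_\phi={\cal L}_{\rm SYM}+\left[\,3h\,(S\ln\phi)|_F+{\rm h.c.}\right].
\label{source}
\end{equation}
The Ward identities say that Green's functions at separated points are
superconformally covariant, provided $\phi$ is transformed as a chiral
primary of dimension 1 and $R$-charge $2/3$.\footnote{This is manifest if
SYM is regulated by the finite $N=4$ theory with a large mass $M_0$ for its
three chiral multiplets \cite{AHM}. One replaces $M_0$ by $M_0\phi$.} In
particular, under ordinary and special supersymmetry the fermion component
of $\phi$ changes by
\begin{equation}
\delta\psi_\phi=\sqrt2\,\epsilon F_\phi
+i\sqrt2\,\sigma^\mu\bar\epsilon\,\partial_\mu\phi
+\frac{i}{\sqrt2}\,\sigma^\mu(\partial_\mu\bar\epsilon)\,\phi ,
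\label{law}
\end{equation}
where $\epsilon$ and $\bar\epsilon$ are conformal Killing spinors.

The VY Lagrangian is
\begin{equation*}
{\cal L}_{\rm VY}=K_0\,(\bar SS)^{1/3}|_D+\left[W_{\rm VY}|_F+{\rm h.c.}\right],
\qquad W_{\rm VY}=hS\Big(1-\ln\frac{S}{\Lambda^3}\Big),
\end{equation*}
with $K_0>0$. It obeys the Ward identities because it becomes
superconformal under $\Lambda\to\Lambda\phi$, with $\phi$ entering exactly
as in eq.~(\ref{source}).

A gluino mass corresponds to the background $\phi=1+\theta^2m$, for which
\begin{equation}
{\cal L}_\phi={\cal L}_{\rm SYM}+3h\,(mA+\bar m\bar A).
\label{soft}
\end{equation}
This use of $\Lambda$ as a spurion is standard \cite{EHS,FGS2,AHR}. The
parameter $m$ is renormalization group invariant. To lowest order in $g$
it is related to the usual gluino mass by $m=-16\pi^2m_\lambda/(3hg^2)$. It
may be complex, since it carries the vacuum angle and the phase of the
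condensate.

\vspace{0.3in}
\noindent {\bf 2. Generalization of the effective action}
\medskip

Take $n$ chiral superfields $X^I$ of dimension 1 and $R$-charge $2/3$, with
$I=0,\dots,n-1$, and put $S=(X^0)^3$. Consider
\begin{equation}
{\cal L}=K_{IJ}\bar X^IX^J|_D+\left[W|_F+{\rm h.c.}\right],\qquad
W=W_{\rm VY}+\frac12X^0\sum_{k,l\ge1}w_{kl}X^kX^l .
\label{action}
\end{equation}
The matrices $K$ and $w$ are real and symmetric, $K$ is positive and $w$ is
invertible. For $n=1$ this is the VY Lagrangian. For $n=2$ it has the
general form considered in refs.~\cite{MS,FMS}, with $X^1/X^0$ as the
glueball field.

The scale $\Lambda$ occurs only in $W_{\rm VY}$, and all other terms are
superconformal. The Ward identities are therefore exact. The K\"ahler
metric is constant, so the potential is finite and non-negative for all
values of the fields. It does not have the infinite walls of the FGS
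potential. For $X^0\neq0$ it vanishes only at $X^k=0$, $S=\Lambda^3$.

Near this vacuum, with $\delta S=3\Lambda^2\delta X^0$, the quadratic part
of $W$ is
\begin{equation}
W_2=-\frac{h}{2\Lambda^3}(\delta S)^2+\frac\Lambda2\,w_{kl}X^kX^l .
\label{W2}
\end{equation}
A real linear change of variables gives canonically normalized fields
$\Phi_i$ in which
\begin{equation}
W_2=-\frac12\sum_i\eta_iM_i\Phi_i^2,\qquad \delta S=\sum_if_i\Phi_i .
\label{diag}
\end{equation}
Each multiplet is thus described by a mass $M_i>0$, a decay constant $f_i$
and a sign $\eta_i=\pm1$. Computing the $SS$ element of the inverse Hessian
of $W_2$ in the two bases, one finds
\begin{equation}
\sum_i\frac{\eta_if_i^2}{M_i}=\frac{\Lambda^3}{h}.
\label{sum}
\end{equation}

There is no other restriction. Indeed, take any data which satisfy
eq.~(\ref{sum}). Define a vector $e_0$ by
$(e_0)_i=h\eta_if_i/(\Lambda^3M_i)$, so that $f\cdot e_0=1$. Let
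$e_1,\dots,e_{n-1}$ be a basis of the hyperplane $f\cdot e=0$, and write
$\Phi=e_0\,\delta S+e_kX^k$. Then
\begin{equation*}
\sum_i\eta_iM_i(e_0)_i(e_0)_i=\frac{h}{\Lambda^3},\qquad
\sum_i\eta_iM_i(e_0)_i(e_k)_i=\frac{h}{\Lambda^3}\,f\cdot e_k=0 .
\end{equation*}
Hence eq.~(\ref{diag}) takes the form (\ref{W2}), which determines $w$, and
the kinetic term determines $K$. Moreover, eq.~(\ref{sum}) can always be
satisfied by adding one arbitrarily heavy multiplet. The Ward identities
are therefore compatible with any $M_i$, $f_i$ and $\eta_i$ for the
low-lying multiplets.

Let us locate the FGS spectrum in this family. Written with two chiral
superfields \cite{FGS2}, the FGS action has no kinetic mixing in the vacuum,
and its superpotential is
\begin{equation*}
\gamma S\Big(\ln\frac{S}{\mu^3}-1\Big)+\frac1{16}\,\chi\,(S-\mu^3).
\end{equation*}
The scale $\mu$ enters twice. The replacement $\mu\to\mu\phi$ shows that the
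anomaly of this model, and so its gluino bilinear, is proportional to
$S+\mu^3\chi/(16\gamma)$ and not to $S$. Let $s$ and $t$ be the canonical
fluctuations of $S$ and $\chi$. Their mass matrix has the form
$\left(\begin{smallmatrix}a&b\\ b&0\end{smallmatrix}\right)$ \cite{CKL}, and
the fluctuation of the anomaly is proportional to $as+bt$. The eigenvalues
have opposite signs and moduli $M_H>M_L$. The normalized eigenvectors have
$s^2=M_i/(M_H+M_L)$ and $|as+bt|=M_i|s|$. It follows that
\begin{equation}
\eta_L=-\eta_H,\qquad \frac{f_L^2}{f_H^2}=\Big(\frac{M_L}{M_H}\Big)^3 .
\label{FGSratio}
\end{equation}
Both conditions come from the zero in the mass matrix, and the action
(\ref{action}) shows that the Ward identities require neither.

\vspace{0.3in}
\noindent {\bf 3. Mixing of glueballs and gluinoballs}
\medskip

In this section and the next no effective action is used. Besides the Ward
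identities, we assume that SYM has a supersymmetric vacuum with a mass
gap,\footnote{A conditional argument for the gap was recently given in
ref.~\cite{Xu}. We do not rely on it.} and that its particles are created
by local gauge invariant operators. We consider one multiplet and assume
that it is {\it isolated}: among states with the same conserved quantum
numbers, it lies below the continuum and is not degenerate with another
multiplet.

We write $O\approx0$ if the local operator $O$ has no matrix elements
between the vacuum and this multiplet. Equivalently, for every product $Y$
of local operators, the Fourier transform of $\langle O(x)\,Y\rangle$ does
not contain the poles of the multiplet. The variations of an operator under
the supercharges $\bar Q_{\dot\alpha}$ are denoted by
$\bar q_{\dot\alpha}O$. They anticommute, and
\begin{equation*}
\bar qA=0,\qquad -\tfrac14\bar q^{\,2}\bar A=\bar F,\qquad
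-\tfrac14\bar q^{\,2}F=\Box A .
\end{equation*}

Let $m=0$. Both $A$ and $\bar F$ are annihilated by $\bar q$, so their
matrix elements vanish on all states in the image of $\bar Q$. In the rest
frame, the quotient of the multiplet by this image is a single
representation of spin $j$. Hence these scalar operators couple only to
multiplets with $j=0$, and for those the quotient is one-dimensional.

If $A\approx0$, supersymmetry gives $F\approx0$. Otherwise
$\bar F\approx\rho A$ for some number $\rho$, and $F\approx\rho^*\bar A$.
Applying $-\frac14\bar q^{\,2}$ to the last relation gives
$\Box A\approx|\rho|^2A$, so $|\rho|=M$. By $CP$ invariance $\rho$ is real.
We thus recover, as an exact statement, the equation of motion of a free
massive chiral field:
\begin{equation}
\bar F\approx\eta MA,\qquad \eta=\pm1 .
\label{eom}
\end{equation}
The sign is the one which appears in eq.~(\ref{diag}). For the scalar and
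the pseudoscalar of the multiplet, eq.~(\ref{eom}) reads
\begin{equation}
\frac{\langle0|{\rm Re}\,F|0^{++}\rangle}{\langle0|{\rm Re}\,A|0^{++}\rangle}
=-\frac{\langle0|{\rm Im}\,F|0^{-+}\rangle}{\langle0|{\rm Im}\,A|0^{-+}\rangle}
=\eta M .
\label{mix}
\end{equation}

No multiplet couples to the glueball operators without coupling to the
gluinoball operators. Of two multiplets, the heavier always has the larger
ratio of glueball to gluinoball amplitude. The light FGS multiplet is no
exception. By eqs.~(\ref{FGSratio}) and (\ref{mix}), its coupling to
$G^2_{\mu\nu}$ is smaller than that of the heavy one by a factor
$(M_L/M_H)^{5/2}$.\footnote{These statements concern the local operators.
The glueball content defined on the lattice \cite{Lat2} uses smeared
operators and is a different quantity.}

\vspace{0.3in}
\noindent {\bf 4. The mass spectrum}
\medskip

We now turn on the gluino mass and let $j$ be arbitrary. All statements are
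made order by order in perturbation theory in the source $\phi$. Because of
the gap, each order is infrared finite and the Ward identities have no
surface terms.

The idea is to treat $m$ and $\bar m$ as independent. At $\bar m=0$ four
supercharges survive, and they fix the mass matrix up to a common shift. A
further Ward identity constrains the terms linear in $\bar m$. Complex
conjugation then gives the terms at most linear in $m$. Every monomial
$m^k\bar m^l$ of degree less than four is of one of these kinds.

\medskip
{\it The mass matrix.} At $m=0$ the image of $\bar Q^2$ in the rest frame
has spin $j$. We can therefore choose local operators $O_r$,
$r=-j,\dots,j$, of spin $j$ under rotations, such that the
$\bar q^{\,2}O_r$ have linearly independent matrix elements. The same is
then true of all $4(2j+1)$ components of
\begin{equation*}
{\cal O}(x,\bar\theta)=e^{\bar\theta\bar q}O
=O+\bar\theta\bar q\,O+\bar\theta^2O',\qquad O'=-\tfrac14\bar q^{\,2}O .
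\end{equation*}
Indeed, by acting with $\bar q$ one could turn any linear relation among
them into a relation among the $\bar q^{\,2}O_r$. The multiplet has
$4(2j+1)$ states, so the matrix of overlaps is square and invertible.

Consider an $x$-independent background with
$\phi=\phi_0(1+\theta^2m)$ and an arbitrary $\bar\phi(\bar\theta)$, both
near 1. The matrix of overlaps stays invertible in perturbation theory. At
zero spatial momentum there is thus a unique matrix $\Omega$ such that
$\Box{\cal O}\approx\Omega\,{\cal O}$. Its eigenvalues are the squared
masses. Like any linear operator on functions of $\bar\theta$, it has a
unique expansion
\begin{equation*}
\Omega=\Omega_0(\bar\theta)+\Omega_1^{\dot\alpha}(\bar\theta)\,
\bar\partial_{\dot\alpha}+\Omega_2(\bar\theta)\,\bar\partial^{\,2}.
\end{equation*}
Here $\bar\partial_{\dot\alpha}=\partial/\partial\bar\theta^{\dot\alpha}$,
the second derivative is normalized by $\bar\partial^{\,2}\bar\theta^2=1$,
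and the coefficients are matrices in the index $r$.

A $\bar Q$ transformation with parameter $\bar\zeta$ leaves $\phi$ unchanged
and shifts the argument of $\bar\phi$. Its Ward identity
is\footnote{Counterterms in ${\cal O}$ may contain the source superfields.
They respect this identity and do not affect the argument.}
\begin{equation*}
\big\langle{\cal O}(x,\bar\theta+\bar\zeta)\;e^{\bar\zeta\bar q}Y
\big\rangle_{\bar\phi(\,\cdot\,)}
=\big\langle{\cal O}(x,\bar\theta)\;Y\big\rangle_{\bar\phi(\,\cdot\,+\bar\zeta)} .
\end{equation*}
Since $Y$ is arbitrary and $\Omega$ is unique,
$\Omega_i(\bar\theta+\bar\zeta)$ in the original background equals
$\Omega_i(\bar\theta)$ in the shifted one. Setting $\bar\theta=0$ and
renaming $\bar\zeta$, we find that the coefficients depend on $\bar\theta$
only through the source:
\begin{equation}
\Omega_i(\bar\theta)=\omega_i\big(\bar\phi(\bar\theta),\,
\bar\partial\bar\phi(\bar\theta),\,\bar\partial^{\,2}\bar\phi\,;\,\phi_0,m\big).
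\label{local}
\end{equation}

\medskip
{\it The background with $\bar m=0$.} Let $\bar\phi=\bar\phi_0$ be constant.
Then the $\Omega_i$ are constant too. By rotational invariance
$\Omega_1=0$, while $\Omega_0=C$ and $\Omega_2=E$ are multiples of the unit
matrix. On ${\cal O}$ the derivative $\bar\partial^{\,2}$ acts as
$-\frac14\bar q^{\,2}$, so
\begin{equation}
\Box-C+\tfrac14E\,\bar q^{\,2}\approx0 .
\label{casimir}
\end{equation}
In this background $\bar Q$ is conserved, and the components of ${\cal O}$
distinguish all states at rest. Equation~(\ref{casimir}) is therefore an
identity between generators on the multiplet. By Lorentz invariance it
holds at all momenta, and it can be applied to any local operator.

This background has two more supersymmetries. Take a constant $\epsilon$ and
\begin{equation*}
\bar\epsilon(x)=-\frac i2\,m\,x^\mu\bar\sigma_\mu\epsilon .
\end{equation*}
Since $\sigma^\mu\bar\sigma_\mu=-4$ and $F_\phi=m\phi_0$, the variation
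(\ref{law}) vanishes. The conjugate variation vanishes because $\bar m=0$
and $\epsilon$ is constant.\footnote{In supergravity language this is a flat
limit of the backgrounds with independent constant auxiliary fields studied
by Festuccia and Seiberg \cite{FS}.}

Let $\delta_\epsilon$ be the action of this symmetry on operators. Let
$P_\mu O=\partial_\mu O$, where $P_\mu$ acts on fields but not on explicit
coordinates, so that $\Box=P^\mu P_\mu$. Then
\begin{equation*}
[\delta_\epsilon,P_\mu]=-\frac i2\,m\;\bar q\bar\sigma_\mu\epsilon,\qquad
[\delta_\epsilon,\bar q^{\dot\alpha}]=2i\,(\bar\sigma^\mu\epsilon)^{\dot\alpha}P_\mu .
\end{equation*}
The first commutator comes from the explicit $x$ in $\bar\epsilon$. The
second is the ordinary supersymmetry algebra, because two transformations
of the $\bar\epsilon$ type commute. Consequently
\begin{equation*}
\big[\delta_\epsilon,\ \Box-C+\tfrac14E\,\bar q^{\,2}\big]
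=i\,(E-m)\,P^\mu\,\bar q\bar\sigma_\mu\epsilon .
\end{equation*}
The symmetry $\delta_\epsilon$ preserves the relation $\approx0$, since
$\langle(\delta_\epsilon O)Y\rangle=-\langle O\,\delta_\epsilon Y\rangle$. The
left side thus vanishes on the multiplet, by eq.~(\ref{casimir}). The
operator $P^\mu\bar q\bar\sigma_\mu\epsilon$ does not, as the multiplet is
massive. Hence, to all orders in $m$ and for all $\phi_0$ and $\bar\phi_0$,
\begin{equation}
E=m .
\label{E}
\end{equation}

The eigenvalue $C$ is constrained by scale and $R$ invariance. The
quantities $\phi_0,\bar\phi_0,m,C$ have dimensions $1,1,1,2$ and $R$-charges
$\frac23,-\frac23,-2,0$. Eliminating $\partial C/\partial\phi_0$ between the
two Euler equations gives
\begin{equation}
\bar\phi_0\frac{\partial C}{\partial\bar\phi_0}
=C-2m\frac{\partial C}{\partial m}\equiv\hat C .
\label{Chat}
\end{equation}
From now on $\phi_0=\bar\phi_0=1$. If $C=M^2+cm+O(m^2)$, then
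$\hat C=M^2-cm+O(m^2)$.

\medskip
{\it First order in $\bar m$.} Put $\bar\phi=1+\bar\theta^2\bar m$ in
eq.~(\ref{local}) and expand. The first argument of $\omega_i$ contributes
$\bar m\bar\theta^2$ times the $\bar\phi_0$-derivative of
$C+E\bar\partial^{\,2}$. By eqs.~(\ref{E}) and (\ref{Chat}) this derivative
is $\hat C$. The second argument is a spinor proportional to
$\bar m\bar\theta$, and by rotational invariance it can enter linearly only
in $\Omega_1$. The third argument equals $\bar m$, and it shifts $\Omega_0$
and $\Omega_2$ by constants. Therefore
\begin{equation}
\Omega=C+m\,\bar\partial^{\,2}
+\bar m\Big[\hat C\,\bar\theta^2+u_0
+\bar\theta^{\dot\alpha}(u_1)_{\dot\alpha}{}^{\dot\beta}\bar\partial_{\dot\beta}
+u_2\,\bar\partial^{\,2}\Big]+O(\bar m^2),
\label{Omega}
\end{equation}
with unknown functions $u_i(m)$, of which $u_1$ is a matrix in $r$. The
essential point is that there is no term $\bar\theta^2\bar\partial^{\,2}$.

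Take the trace of $\Omega$ with signs $+,-,+$ on the components of degree
$0,1,2$ in $\bar\theta$. This graded trace, $\Sigma$, is the left side of
eq.~(\ref{R1}). The unit operator contributes $1-2+1=0$ to it. The operator
$\bar\theta^{\dot\alpha}\bar\partial_{\dot\beta}$ contributes
$(0-1+1)\,\delta^{\dot\alpha}_{\dot\beta}=0$. The operators $\bar\theta^2$
and $\bar\partial^{\,2}$ have no diagonal elements. Thus
\begin{equation}
\Sigma=O(\bar m^2).
\label{Sigma}
\end{equation}

The components $\bar qO$ describe the states of spin $j\pm\frac12$. They are
distinguished only by $u_1$, so $M^2_{j+1/2}-M^2_{j-1/2}=O(\bar m)$. On the
spin-$j$ components $(O,O')$, eq.~(\ref{Omega}) gives the matrix
\begin{equation}
\begin{pmatrix}
C+O(\bar m)& m+O(\bar m)\\
\bar m\hat C+O(\bar m^2)& C+O(\bar m)
\end{pmatrix}.
\label{block}
\end{equation}
Its eigenvalues are $M_\pm^2$, and its discriminant is
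\begin{equation}
(M_+^2-M_-^2)^2=4m\bar m\,\hat C(m)+O(\bar m^2).
\label{disc}
\end{equation}

\medskip
{\it The physical masses.} The quantities $\Sigma$ and
$M^2_{j+1/2}-M^2_{j-1/2}$, and the trace and discriminant of (\ref{block}),
are power series in $m$ and $\bar m$. They are real when $\bar m=m^*$. In each
of them, the coefficients of $m^k\bar m^l$ and $m^l\bar m^k$ are therefore
complex conjugates.

By eq.~(\ref{Sigma}), $\Sigma$ has no terms with $l\le1$, and so none with
$k\le1$. It starts at order $m^2\bar m^2$, which proves eq.~(\ref{R1}). In
the same way, for $j>0$,
\begin{equation}
M_{j+1/2}-M_{j-1/2}=O(|m|^2).
\label{R3}
\end{equation}
With $\Delta=2\,{\rm Re}(cm)$, eqs.~(\ref{block}) and (\ref{disc}) give
\begin{align}
\tfrac12(M_+^2+M_-^2)&=M^2+\Delta+O(|m|^2),\nonumber\\
(M_+^2-M_-^2)^2&=4|m|^2(M^2-\Delta)+O(|m|^4).
\label{pair}
\end{align}
Up to $O(|m|^2)$, these imply $M_+M_-=M^2+\Delta$ and
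$M_++M_-=2M+\Delta/M$. It follows that
\begin{equation*}
M_+-M_-=|m|\Big(1-\frac{\Delta}{M^2}\Big)+O(|m|^3).
\end{equation*}
The unknown $\Delta$ cancels in the product $M_+M_-(M_+-M_-)$, and this
proves eq.~(\ref{R2}).

It remains to say which state is the heavier one in a lowest-spin multiplet
that couples to $A$. Apply eq.~(\ref{casimir}) and its conjugate to $\bar A$,
which is annihilated by $Q$. To first order in $m$ and $\bar m$ they give
$\Box\bar A\approx(M^2+\Delta)\bar A+m\bar F$. We now use eq.~(\ref{eom}) and
take $m>0$, for which the chosen vacuum has the lowest energy. Then
\begin{equation}
M(0^{++})-M(0^{-+})=\eta\,m+O(m^2).
\label{order}
\end{equation}
The sign in the mixing relation (\ref{mix}) thus also decides the order of
the levels.

\vspace{0.3in}
\noindent {\bf 5. Comparison with effective Lagrangians}
\medskip

Consider first the FGS action. Equations (13) and (15) of ref.~\cite{FGS2}
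give, in the notation of that paper,
\begin{equation*}
M^2(0^{++})-M^2(0^{-+})
=\tfrac32\,\alpha\gamma\mu\,\tilde m_\lambda\,(1\pm\sqrt{1+x})
\end{equation*}
for the heavy and the light multiplet. Their masses are
$M=\frac92\alpha\gamma\mu(\sqrt{1+x}\pm1)$, and
$\tilde m_\lambda=32\pi^2m_\lambda/(g^2N_c)=6|m|$. The right side is therefore
$\pm2|m|M$, in agreement with eqs.~(\ref{FGSratio}) and (\ref{order}).

The action (\ref{action}) gives an independent check of the higher orders.
Take $m$ real and the $M_i$ distinct. Let $Z_i$ be real linear combinations
of the $X^I$ with a canonical kinetic term. Since $Z\cdot W'-3W=-3hS$, the
potential is
\begin{equation*}
V=|W'|^2+m\,(Z\cdot W'-3W+{\rm h.c.}).
\end{equation*}
Let ${\cal M}=W''$ be the fermion mass matrix at the minimum, where $Z$ is
real. The minimum satisfies ${\cal M}W'+m({\cal M}Z-2W')=0$, that is,
\begin{equation*}
W'=-mZ+y,\qquad y=-2m^2({\cal M}-2m)^{-1}Z .
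\end{equation*}
The scalars and pseudoscalars have squared mass matrices ${\cal M}^2\pm B$,
with
\begin{equation*}
B=W'''\cdot W'+m\,(W'''\cdot Z-{\cal M})=-m{\cal M}+W'''\cdot y .
\end{equation*}
In the basis where ${\cal M}$ is diagonal, the off-diagonal part of $B$ is
$O(m^2)$. The eigenvalues are then ${\cal M}_i^2\pm B_{ii}+O(m^4)$, which is
eq.~(\ref{R1}). To first order the vacuum moves by
$\delta Z=-m{\cal M}^{-1}Z$, so $W'''\cdot y=2m\,\delta{\cal M}+O(m^3)$. Hence
$B_{ii}=-m({\cal M}_i^{(0)}-\delta{\cal M}_i)+O(m^3)$, where
${\cal M}_i^{(0)}=-\eta_iM_i$. This is eq.~(\ref{pair}) with
$\Delta=2{\cal M}_i^{(0)}\delta{\cal M}_i$.

Finally, we show that the remainders in eqs.~(\ref{R1}) and (\ref{R2}) are
not universal. The superfield $R=-\bar D^2\bar\phi/(4\phi^2)$ is a chiral
primary of dimension zero. If $\Phi$ is a chiral primary of dimension 1, then
\begin{equation*}
{\cal L}=(1+\kappa\bar RR)\,\bar\Phi\Phi\,|_D
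+\frac M2\Big[\phi\,\Phi^2|_F-\kappa\,\frac{\bar\phi\bar R}{\phi}\,\Phi^2|_D
+{\rm h.c.}\Big]
\end{equation*}
is superconformal for every real $\kappa$. In our background
$R=\bar m/\phi^2$. With $\xi=\kappa|m|^2$, the coefficient of $\bar\Phi\Phi$
is $1+\xi|\phi|^{-4}$ and the superpotential is
$\frac12M(\phi+\xi/\phi)\Phi^2$. After a chiral rescaling of $\Phi$ one finds
\begin{equation*}
M_{1/2}=M,\qquad
M_\pm^2=M^2-\frac{4\xi|m|^2}{(1+\xi)^2}\pm|m|M\,\frac{1+3\xi}{1+\xi}.
\end{equation*}
To leading order the supertrace is $-8\kappa|m|^4$, and the right side of
eq.~(\ref{R2}) contains the term $2\kappa M^2|m|^3$. The fermion mass does
not depend on $\kappa$ at all. Neither relation can be carried one order
further by these symmetries.

\vspace{0.3in}
\noindent {\bf Summary and Discussion}
\medskip

We have generalized the VY action to any number of lowest-spin multiplets.
The action (\ref{action}) reproduces the anomalies exactly and realizes all
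data which obey the sum rule (\ref{sum}). In particular, the pattern found
in ref.~\cite{FGS} is one possibility among many. The following properties,
on the other hand, hold for every isolated multiplet of SYM.
\begin{itemize}
\item For $j=0$, the glueball and gluinoball amplitudes are in the ratio
$\pm M$.
\item To first order in the gluino mass, the multiplet forms three equally
spaced levels. The states of spin $j\pm\frac12$ lie in the middle. The
spacing is $|m|/2$, whatever the mass and spin of the multiplet and the
phase of $m$.
\item The second-order splitting of the two spin-$j$ states is fixed by the
first-order shift of the whole multiplet, eq.~(\ref{R2}).
\item The supertrace of squared masses vanishes through third order in each
multiplet separately, eq.~(\ref{R1}).
\end{itemize}
By the Feynman-Hellmann theorem, the second property means that the two
spin-$j$ states always have different expectation values of the gluino
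bilinear. In this sense no isolated multiplet, of any spin, is purely
gluonic. The derivation of eqs.~(\ref{R1}) and (\ref{R2}) used only the gap
and superconformal covariance in $\phi$. It therefore applies to other
gapped theories in which supersymmetry is broken by anomaly mediation alone.

We have not determined the masses $M/\Lambda$, the shifts $c$ or the signs
$\eta$, and we have not treated resonances. For $SU(2)$ the second lowest-spin
multiplet seen on the lattice is about three times as heavy as the first
\cite{Lat2}, so of these two only the first is covered. At $N_c=\infty$ the
two-point functions of single-trace operators have only poles, and the
derivation applies to every nondegenerate multiplet.

The mass relations can be tested on the lattice without renormalizing the
gluino mass. For the lightest multiplet, eq.~(\ref{R1}) says that
$M^2(0^{++})+M^2(0^{-+})-2M_{1/2}^2$ vanishes in the continuum at least as
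fast as the fourth power of the splitting. Equation~(\ref{R2}) says that
$M_+M_-(M_+-M_-)/M^2$ is the same for all isolated multiplets up to third-order
terms, and it provides a measurement of $|m|$ itself.

\end{document}
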